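# Global Canonical Normal Form for Cone Potentials of Any Width and Any Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorni and Zampieri reduced certain Hamiltonian systems with a cone potential to the *normal form* $\dot P=0$, $\dot Q=P$ by a global canonical transformation. They needed short range forces, and either a cone of width at most $\pi/2$ or a finite sum of one-dimensional potentials. We remove these restrictions. If a bounded below cone potential is convex, or has each sublevel set in a translate of the dual cone, then the reduction is possible *if and only if there are no equilibria*. The transformation is as smooth as the force, the analytic case included.

We also extend the reduction by asymptotic data to arbitrary proper cones and, with a modified phase, to long range forces. An example shows that for wide cones this second reduction can fail even under exponential decay.

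## 1. Introduction

We study the systems
$$\dot p=F(q):=-\nabla\mathcal V(q),\qquad \dot q=p,\qquad p\in\mathbb R^n,\quad q\in U\subset\mathbb R^n,\tag{1.1}$$
with Hamiltonian $\mathcal H=\frac12|p|^2+\mathcal V(q)$. Let $\mathcal C$ be the closed convex cone generated by the forces, and let
$$\mathcal D:=\{u\in\mathbb R^n:\ u\cdot v\ge0\ \ \forall v\in\mathcal C\}$$
be its dual. When $\mathcal C$ contains no line, $\mathcal V$ is called a *cone potential*. If it is also bounded below, every motion has an asymptotic velocity $p_\infty:=\lim_{t\to+\infty}p(t)$ (Gutkin [9]). Where the asymptotic phase $a_\infty:=\lim_{t\to+\infty}(q(t)-tp(t))$ exists too, the pair $\mathcal A:=(p_\infty,a_\infty)$, as a function of the initial data, is the *asymptotic map*.

Gorni and Zampieri ([7], Theorem 2.3) gave conditions for $\mathcal A$ to be a canonical diffeomorphism of the phase space onto $\mathcal D^\circ\times\mathbb R^n$ that turns (1.1) into
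$$\dot P=0,\qquad \dot Q=P.\tag{1.2}$$
Their conditions are of three kinds. Each sublevel set of $\mathcal V$ lies in a translate of $\mathcal D$; we then call $\mathcal V$ *confining*. The forces obey lower bounds which limit the width of $\mathcal C$ to $\pi/2$. Finally, the derivatives of $\mathcal V$ have short range decay, which is either exponential or accompanied by convexity and by a monotone Hessian.

We prove the following.

**a)** *Let a bounded below cone potential be confining or convex. Then (1.1) is brought to the form (1.2) by a global canonical diffeomorphism onto $\mathcal D^\circ\times\mathbb R^n$ if and only if $F$ never vanishes. Nothing is assumed on the width of $\mathcal C$ or on rates of decay, and the diffeomorphism is analytic if $\mathcal V$ is* (Theorem 2.3, Corollary 2.4).

**b)** *The theorem of [7] on the map $\mathcal A$ itself holds under weaker hypotheses, which allow every cone without lines and involve no convexity and no monotonicity of the Hessian* (Theorem 3.4, Proposition 4.1, Corollary 4.4).

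**c)** *For long range forces, down to inverse logarithmic potentials, the same global hypotheses allow $p_\infty$ to be completed to global canonical coordinates yielding (1.2)* (Theorem 3.4).

The systems in a) thus have $2n-1$ everywhere independent first integrals, $n$ of them in involution, and any two of them with the same $n$ are canonically conjugate. All three reductions survive compactly supported perturbations, possibly large, subject to one explicit inequality (Theorem 3.5).

$$*\qquad *\qquad *$$

The proof of a) takes no limits as $t\to+\infty$. For a suitable $\nu\in\mathcal D^\circ$, the component $p\cdot\nu$ changes sign exactly once along each motion. We call that point of the motion its *turning point*. The turning points form a global cross section, which we match explicitly with a cross section of the free flow. The resulting momenta are in general different from $p_\infty$.

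For b) and c) we must show that $p_\infty\in\mathcal D^\circ$ for every motion. Our condition is one-sided: near each boundary direction of $\mathcal D$, only the part of the force that pushes *towards* the boundary has to be of short range. This is automatic for narrow cones. For convex potentials it follows from the integrability of $\mathcal V$ along a single half-line (Proposition 4.3). Whether such estimates extend to wide cones was asked in [7] for the systems of [10]. Proposition 4.6 shows that for general wide cones some condition is needed, even with exponential decay.

$$*\qquad *\qquad *$$

The closest earlier work is [8], the sequel to [6] and [7]. It proves the reduction for short range forces on the set where $p_\infty\in\mathcal D^\circ$, under the decay hypotheses of [7]. It also shows that this set is the whole phase space for two classes of finite sums $\sum f_\alpha(q\cdot v_\alpha)$ with wide cones, partly adapting an argument of Gutkin [10]; see also Hubacher [12]. Our Proposition 3.2 is in the spirit of those results, but needs no finite sum structure. For inverse $r$-powers with $r\le1$ and for inverse logarithms, [8] obtains integrability without the normal form. Both [8] and [12] give long range examples with $p_\infty\in\partial\mathcal D$, and Proposition 4.6 builds on the one in [8].

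Moauro, Negrini and Oliva [15] proved analytic integrability for sums of exponentials and of inverse powers. Fusco and Oliva [5] treated repulsive Coulomb systems. Féjoz, Knauf and Montgomery [4] studied pair potentials of order $|x|^{-r}$ on the set of asymptotically free states. They obtained smoothness of $p_\infty$ for $r>0$, an affine structure on its fibres, and conjugacy with the free flow for $r>1/2$. Mironov and Yin [14] proved integrability for billiards in smooth convex cones.

Two of our tools are classical. Section 2 uses the Hamiltonian flow box construction [1]; the point here is that it can be made global. The analysis at infinity in Section 3 adapts two-body scattering theory ([16], [11], [3]), in particular the integral decay conditions of [3] and the eikonal phase of Isozaki and Kitada [13]. To our knowledge, a) is new, and so are the global statements b) and c) in this generality.

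## 2. Existence and Regularity of the Turning Point Map

Throughout, $U\subset\mathbb R^n$ is open and $\mathcal V\colon U\to\mathbb R$ is a nonconstant $C^{m+1}$ function whose sublevel sets $\{\mathcal V\le E\}$ are closed in $\mathbb R^n$. Here $1\le m\le\infty$, or $m=\omega$ (real analytic). We set $\inf\emptyset=+\infty$ and
$$\rho(q):=\min\{q\cdot v:\ v\in\mathcal C,\ |v|=1\}.\tag{2.1}$$
The function $\rho$ is concave, positively homogeneous and 1-Lipschitz. It is positive exactly on $\mathcal D^\circ$, and on $\mathcal D$ it is the distance from $\partial\mathcal D$.

**Hypotheses 2.1**

*i) $\inf\mathcal V=0$, and $\mathcal C$ contains no line;*

*ii) there is a unit vector $\nu\in\mathcal D^\circ$ such that, for all $E,c\in\mathbb R$,*
$$\inf\{(1+|q|)\,|F(q)|:\ \mathcal V(q)\le E,\ q\cdot\nu\le c\}>0 .$$

We first record some known consequences of i) alone. The cone $\mathcal D^\circ$ is nonempty, and for any $\nu\in\mathcal D^\circ$
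$$F\cdot\nu\ge\rho(\nu)\,|F|.\tag{2.2}$$
The potential is weakly decreasing in every direction of $\mathcal D$. Since its sublevel sets are closed, $U+\mathcal D\subset U$. For each $q'\in U$, the points with $\rho(q)\ge|q'|$ lie in $q'+\mathcal D$. Hence
$$q\in U\ \text{ when }\rho(q)\text{ is large},\qquad \mathcal V(q)\to0\ \text{ as }\rho(q)\to+\infty.\tag{2.3}$$
By conservation of energy the motions have bounded speed and the flow $\Phi^t$ is complete. Integrating (2.2) along a motion gives
$$\int_{-\infty}^{+\infty}|F(q(t))|\,dt<+\infty ,\tag{2.4}$$
so that $p_\infty$ exists.

**Proposition 2.2** *Assume Hypotheses 2.1. Along each motion, $p\cdot\nu$ vanishes at exactly one time $t_*$, which is a $C^m$ function of the initial data, and $p_\infty\cdot\nu>0$. Moreover, for each $q\in\mathbb R^n$ the function $s\mapsto\mathcal V(q+s\nu)$ is defined on an interval $]s_0,+\infty[$ with $s_0\ge-\infty$, has negative derivative, and has range $]0,+\infty[$.*

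**Proof.** By ii) the force never vanishes, so $p\cdot\nu$ has positive time derivative by (2.2). Suppose that $p(t)\cdot\nu\le0$ for all $t\ge0$. Then $q(t)\cdot\nu$ and $\mathcal V(q(t))$ are bounded above for $t\ge0$, while $|q(t)|$ grows at most linearly. Thus ii) gives $|F(q(t))|\ge\varepsilon/(1+t)$, against (2.4). Hence $p\cdot\nu$ is eventually positive. The same argument for the reversed motion $(-p(-t),q(-t))$ shows that $p\cdot\nu$ is negative in the remote past. The zero is therefore unique and simple, and the implicit function theorem gives its regularity.

By $U+\mathcal D\subset U$, (2.2) and (2.3), the function $s\mapsto\mathcal V(q+s\nu)$ has a domain of the stated form, negative derivative, and limit $0$ at $+\infty$. Suppose it is bounded above. Then $s_0=-\infty$, because the sublevel sets are closed. By ii) and (2.2) its derivative is at most $-\varepsilon/(1+|s|)$ for $s\le0$, which contradicts boundedness. $\diamondsuit$

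Write $(p_*,q_*):=(p(t_*),q(t_*))$. We define the *turning point map* $\mathcal T=(P,Q)$ by
$$P:=p_*+\sqrt{2\mathcal V(q_*)}\;\nu,\qquad Q:=q_*-(q_*\cdot\nu)\,\nu-t_*P.\tag{2.5}$$

**Theorem 2.3** *Assume Hypotheses 2.1, and let $\Pi:=\{P:\ P\cdot\nu>0\}$. Then $\mathcal T$ is a canonical $C^m$ diffeomorphism of $\mathbb R^n\times U$ onto $\Pi\times\mathbb R^n$, and*
$$\mathcal H\circ\mathcal T^{-1}(P,Q)=\tfrac12|P|^2,$$
*so that (1.1) becomes (1.2). After composition with an analytic canonical map, the same holds with $\Pi$ replaced by any nonempty open convex cone other than $\mathbb R^n$, in particular by $\mathcal D^\circ$.*

**Proof.** Let $\Psi^t(P,Q):=(P,Q+tP)$ be the flow of $\mathcal K:=\frac12|P|^2$. Consider the hypersurfaces
$$\Sigma:=\nu^\perp\times U,\qquad \Sigma_0:=\Pi\times\nu^\perp ,$$
and the map
$$\beta\colon\Sigma\to\Sigma_0,\qquad \beta(p,q):=\bigl(p+\sqrt{2\mathcal V(q)}\,\nu,\ q-(q\cdot\nu)\nu\bigr).$$
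By the second part of Proposition 2.2, the map $q\mapsto(q-(q\cdot\nu)\nu,\sqrt{2\mathcal V(q)})$ is a bijection of $U$ onto $\nu^\perp\times\,]0,+\infty[$ with invertible differential. So $\beta$ is a diffeomorphism. Clearly $\mathcal K\circ\beta=\mathcal H$ on $\Sigma$.

Choose orthonormal coordinates with $\nu$ as last basis vector. We have $p_n=0$ on $\Sigma$ and $Q_n=0$ on $\Sigma_0$. The symplectic form $\Omega$ (Appendix I) therefore restricts to
$$\Omega|_\Sigma=\sum_{j<n}dp_j\wedge dq_j,\qquad \Omega|_{\Sigma_0}=\sum_{j<n}dP_j\wedge dQ_j .$$
Since $\beta$ does not change the coordinates with $j<n$, it pulls the second form back to the first.

By the first part of Proposition 2.2, $J(\theta,y):=\Phi^\theta(y)$ is a $C^m$ diffeomorphism of $\mathbb R\times\Sigma$ onto $\mathbb R^n\times U$, with inverse $z\mapsto(-t_*,\Phi^{t_*}z)$. Likewise $J_0(\theta,y):=\Psi^\theta(y)$ is an analytic diffeomorphism of $\mathbb R\times\Sigma_0$ onto $\Pi\times\mathbb R^n$, with $\theta=Q_n/P_n$.

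The flow $\Phi^\theta$ preserves $\Omega$ and $\mathcal H$, and its generator $X$ satisfies $\Omega(X,\cdot)=-d\mathcal H$. The same holds for $\Psi^\theta$ and $\mathcal K$. Hence
$$J^*\Omega=\Omega|_\Sigma+d(\mathcal H|_\Sigma)\wedge d\theta,\qquad J_0^*\Omega=\Omega|_{\Sigma_0}+d(\mathcal K|_{\Sigma_0})\wedge d\theta .$$
It follows that $J_0\circ(\mathrm{id}\times\beta)\circ J^{-1}$ is a canonical $C^m$ diffeomorphism which takes $\mathcal H$ into $\mathcal K$. This composition is (2.5).

For the last claim, Lemma 6.2 gives an analytic diffeomorphism $\psi$ of $\Pi$ onto the prescribed cone with $|\psi(P)|=|P|$. Its canonical lift (5.2) preserves $\mathcal K$. $\diamondsuit$

The $2n-1$ first integrals mentioned in the Introduction are the components of $P$ and of $q_*-(q_*\cdot\nu)\nu\in\nu^\perp$.

**Corollary 2.4** *Assume i), and let $\mathcal V$ be confining or convex. The following are equivalent:*

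*1) $F$ never vanishes;*

*2) ii) holds;*

*3) a canonical $C^m$ diffeomorphism of $\mathbb R^n\times U$ onto $\mathcal D^\circ\times\mathbb R^n$ takes $\mathcal H$ into $\frac12|P|^2$.*

**Proof.** Theorem 2.3 gives 2)$\Rightarrow$3). Since $0\notin\mathcal D^\circ$, system (1.2) has no equilibria on $\mathcal D^\circ\times\mathbb R^n$, whence 3)$\Rightarrow$1).

To prove 1)$\Rightarrow$2), note first that
$$\mathcal V(q_k)\le E,\quad |q_k|\to\infty,\quad q_k/|q_k|\to u\qquad\Longrightarrow\qquad u\in\mathcal D.\tag{2.6}$$
This is clear for confining potentials. For convex ones, divide $E\ge\mathcal V(q)-F(q)\cdot(q_k-q)$ by $|q_k|$ to get $F(q)\cdot u\ge0$ for every $q\in U$.

Let $L$ be the linear span of $\mathcal C$. By Lemma 6.1 there is a unit vector $\nu\in\mathcal D^\circ$ in the interior of $\mathcal C$ relative to $L$. The set $U$ and the functions $\mathcal V$, $F$, $q\cdot\nu$ are invariant under translations by $L^\perp$. So it suffices to show that the closed set $\{q\in L:\ \mathcal V(q)\le E,\ q\cdot\nu\le c\}$ is bounded, for then $|F|$ has a positive lower bound on it.

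If it were unbounded, (2.6) would give a unit vector $u\in L\cap\mathcal D$ with $u\cdot\nu\le0$. For small $\varepsilon>0$ we have $\nu-\varepsilon u\in\mathcal C$. Then $0\le u\cdot(\nu-\varepsilon u)\le-\varepsilon$, which is absurd. $\diamondsuit$

## 3. Asymptotic Coordinates for Wide Cones and Long Range Forces

In this section $2\le m\le\infty$. Consider the invariant set
$$\mathcal M:=\{z\in\mathbb R^n\times U:\ p_\infty(z)\in\mathcal D^\circ\}.$$
Each statement below says which of the following hypotheses it uses.

**Hypotheses 3.1**

*iii) For each $E>0$ and each unit vector $u\notin\mathcal D^\circ$ there are a unit vector $w$ with $w\cdot u\le0$, a number $\delta>0$, and a weakly decreasing $h\ge0$ on $[1/\delta,+\infty[$ with $\int^{+\infty}xh(x)\,dx<+\infty$, such that on the set*
$$G:=\bigl\{q:\ \mathcal V(q)\le E,\ \ |q|\ge1/\delta,\ \ \bigl|\,q/|q|-u\,\bigr|\le\delta\bigr\}$$
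*we have*
$$F(q)\cdot w\ge-h(|q|),\tag{3.1}$$
$$\inf\{|q|\,|F(q)|:\ q\in G,\ q\cdot w\le c\}>0\qquad\forall c\in\mathbb R.\tag{3.2}$$

*iv) (Long range.) For each compact $K\subset\mathcal D^\circ$ and each integer $0\le i\le m$, the function*
$$h_i(x):=\max_{u\in K}\|\mathsf D^{i+1}\mathcal V(xu)\|,$$
*defined for large $x$ by (2.3), satisfies $\int^{+\infty}x^ih_i(x)\,dx<+\infty$.*

*v) (Short range.) The same functions satisfy $\int^{+\infty}x^{i+1}h_i(x)\,dx<+\infty$.*

**Proposition 3.2** *If i), ii) and iii) hold, then $\mathcal M=\mathbb R^n\times U$.*

**Proof.** Consider a motion of energy $E$. By Proposition 2.2, $p_\infty\ne0$. Suppose that $u:=p_\infty/|p_\infty|\notin\mathcal D^\circ$, and take $w,h,G$ from iii). For large $t$ we have $q(t)\in G$ and $|q(t)|\ge|p_\infty|t/2$. By (3.1),
$$p(t)\cdot w=p_\infty\cdot w-\int_t^{+\infty}F(q(s))\cdot w\,ds\le\int_t^{+\infty}h\bigl(|p_\infty|s/2\bigr)\,ds .$$
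The right-hand side is integrable in $t$ at $+\infty$, so $q(t)\cdot w$ is bounded above. Then (3.2) gives $|F(q(t))|\ge\varepsilon/t$ for large $t$, against (2.4). $\diamondsuit$

**Proposition 3.3** *Assume i) and iv), and let $B\subset\mathcal D^\circ$ be a closed ball. There is a function $\varepsilon(\tau)$, tending to $0$ as $\tau\to+\infty$, such that for all large $\tau$, all $(\bar p,\bar q)\in B\times\tau B$ and all $t\ge0$,*
$$|p(t,\bar p,\bar q)-\bar p|\le\varepsilon(\tau),\qquad \|\partial_{\bar p}\,p(t,\bar p,\bar q)-I_n\|\le\varepsilon(\tau).\tag{3.3}$$
*The set $\mathcal M$ is open, and $p(t,\cdot)\to p_\infty$ locally in $C^m$ on $\mathcal M$. If v) holds, then also $q(t,\cdot)-tp(t,\cdot)\to a_\infty$ locally in $C^m$ on $\mathcal M$, and $t\,(p(t)-p_\infty)\to0$ there.*

**Proof.** Enlarge the radius of $B$ by some $\eta>0$ to get a closed ball $K\subset\mathcal D^\circ$, and take the corresponding functions $h_i$. Let $\tau$ be so large that $xK\subset U$ for $x\ge\tau$ and
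$$\varepsilon_0:=\int_\tau^{+\infty}h_0(x)\,dx<\eta,\qquad \varepsilon_1:=\int_\tau^{+\infty}xh_1(x)\,dx\le\tfrac12 .$$
As long as $|p-\bar p|\le\eta$, the convexity of $K$ gives $q(t)\in(\tau+t)K$, and hence $|p(t)-\bar p|\le\varepsilon_0<\eta$. So these two relations hold for all $t\ge0$.

Next let $\zeta$ solve $\ddot\zeta=-\mathsf D^2\mathcal V(q(t))\zeta+g(t)$, with $g$ integrable on $[0,+\infty[$. Put
$$N(t):=\max\bigl\{|\zeta(0)|/\tau,\ \max_{[0,t]}|\dot\zeta|\bigr\}.$$
Then $|\zeta(s)|\le(\tau+s)N(t)$ for $s\le t$. This gives the first of the following inequalities, which implies the second:
$$|\dot\zeta(t)-\dot\zeta(0)|\le\varepsilon_1N(t)+\|g\|_{L^1},\qquad N(t)\le2\Bigl(\frac{|\zeta(0)|}\tau+|\dot\zeta(0)|+\|g\|_{L^1}\Bigr).\tag{3.4}$$
For the derivative of $q$ along a unit vector of the $\bar p$-space we have $g=0$, $\zeta(0)=0$ and $|\dot\zeta(0)|=1$. This proves (3.3) with $\varepsilon:=\varepsilon_0+2\varepsilon_1$.

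Now fix $\tau$, and let $\partial^k$ denote any derivative of order $k\le m$ in $(\bar p,\bar q)$. For $k\ge1$ the function $\zeta=\partial^kq$ solves an equation of the above form, with bounded initial data. Its $g$ is a finite sum of terms
$$-\mathsf D^{j+1}\mathcal V(q)(\partial^{k_1}q,\dots,\partial^{k_j}q),\qquad 2\le j\le k,\quad 1\le k_l<k .$$
If the derivatives of lower order are $O(\tau+t)$, such a term is $O\bigl((\tau+t)^jh_j(\tau+t)\bigr)$, which is integrable by iv). By (3.4) and induction, $\partial^kq=O(\tau+t)$ uniformly on $B\times\tau B$. Consequently
$$\bigl|\partial^k[F(q(t))]\bigr|\le c_k\sum_{j=0}^k(\tau+t)^jh_j(\tau+t),\qquad 0\le k\le m.\tag{3.5}$$

Since $\dot p=F(q)$, it follows that $p(t,\cdot)$ converges in $C^m$ on $B\times\tau B$, with limit in $K$. Under v), the right-hand side of (3.5) stays integrable after multiplication by $t$. The remaining limits then follow on $B\times\tau B$ from
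$$\frac d{dt}(q-tp)=-tF(q),\qquad t\,|p(t)-p_\infty|\le\int_t^{+\infty}s\,|F(q(s))|\,ds .$$

Finally, given $z\in\mathcal M$, centre $B$ at $p_\infty(z)$. For large $\tau$ both $p(\tau,z)$ and $q(\tau,z)/\tau$ are interior to $B$. So $\Phi^\tau$ maps a neighbourhood of $z$ into $B\times\tau B$, and all the local claims follow. $\diamondsuit$

Together, these two propositions give the locally uniform estimate (1.10) of [7] with no restriction on the width.

**Theorem 3.4** *Assume i) and iv). There is a map $Q\colon\mathcal M\to\mathbb R^n$ such that $(p_\infty,Q)$ is a canonical $C^{m-1}$ diffeomorphism of $\mathcal M$ onto $\mathcal D^\circ\times\mathbb R^n$ taking $\mathcal H$ into $\frac12|P|^2$. It satisfies*
$$Q(z)-Q(z')=\lim_{t\to+\infty}\bigl(q(t,z)-q(t,z')\bigr)\qquad\text{whenever }p_\infty(z)=p_\infty(z').\tag{3.6}$$
*If v) holds, then $\mathcal A$ is a canonical $C^m$ diffeomorphism of $\mathcal M$ onto $\mathcal D^\circ\times\mathbb R^n$, with the same transformed Hamiltonian. If ii) and iii) hold, these statements are global, that is, $\mathcal M=\mathbb R^n\times U$.*

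**Proof.** The last sentence is Proposition 3.2. By (2.3) and conservation of energy,
$$\mathcal H=\tfrac12|p_\infty|^2\qquad\text{on }\mathcal M.\tag{3.7}$$

*Step 1: outgoing states.* For $P\in\mathcal D^\circ$ let $B_P$ be the open ball of centre $P$ and radius $\rho(P)/2$, and put $\Gamma_\tau(P):=\bigcup_{x>\tau}xB_P$. This set is open and convex, and it contains $\Gamma_\tau(P)+tB_P$ for all $t\ge0$.

There is a positive $C^\infty$ function $\tau(P)$ such that $\Gamma(P):=\Gamma_{\tau(P)}(P)$ lies in $U$ and, for all $a\in\Gamma(P)$ and $\bar p\in\overline{B_P}$,
$$\sup_{t\ge0}|p(t,\bar p,a)-\bar p|\le\tfrac18\rho(P),\qquad \|\partial_{\bar p}\,p_\infty(\bar p,a)-I_n\|\le\tfrac14 .\tag{3.8}$$
Indeed, by Proposition 3.3 every sufficiently large constant works for all $P$ near a given point. A partition of unity glues these constants.

For $a\in\Gamma(P)$, the map $\bar p\mapsto P+\bar p-p_\infty(\bar p,a)$ is a contraction of $\overline{B_P}$ into $B_P$. Its fixed point $\xi(a,P)$ is the only $\bar p\in B_P$ with $p_\infty(\bar p,a)=P$. Consider the open sets
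$$\mathcal O:=\{(\bar p,a)\in\mathcal M:\ \bar p\in B_{p_\infty},\ a\in\Gamma(p_\infty)\},\qquad \mathcal R:=\{(a,P):\ P\in\mathcal D^\circ,\ a\in\Gamma(P)\}.$$
The map $(\bar p,a)\mapsto(a,p_\infty)$ is a bijection of $\mathcal O$ onto $\mathcal R$ with invertible differential. Hence $\xi$ is $C^m$, and $\partial_P\xi=(\partial_{\bar p}p_\infty)^{-1}$ is within $1/3$ of $I_n$.

A motion starting in $\mathcal O$ satisfies $|p(t)-P|\le\rho(P)/4$ for $t\ge0$, by (3.8), and so it stays in $\mathcal O$. Every motion in $\mathcal M$ enters $\mathcal O$, because $p(t)$ and $q(t)/t$ tend to $p_\infty$.

*Step 2: a generating function.* Let $Y:=\partial_{\bar p}p_\infty$ and $Z:=\partial_{\bar q}p_\infty$. Passing to the limit in (5.1) for $\Phi^t$ gives $YZ^T=ZY^T$. Therefore $\partial_a\xi=-Y^{-1}Z$ is symmetric. With $a_0:=2\tau(P)P\in\Gamma(P)$, define
$$\varphi(a,P):=\int_0^1\xi\bigl(a_0+\theta(a-a_0),P\bigr)\cdot(a-a_0)\,d\theta .$$
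As $\Gamma(P)$ is convex, $\varphi\in C^m(\mathcal R)$ and $\nabla_a\varphi=\xi$. Put $W:=\nabla_P\varphi$, so that $\partial_aW=(\partial_P\xi)^T$. Differentiating $d\varphi=\xi\cdot da+W\cdot dP$ we get
$$\sum_j d\xi_j\wedge da_j=\sum_j dP_j\wedge dW_j .\tag{3.9}$$
By (3.7), $\frac12|\xi|^2+\mathcal V(a)=\frac12|P|^2$. Differentiation in $P$ gives $(\partial_aW)\,\xi=P$. In other words, $\dot W=P$ along the motions in $\mathcal O$.

For $z\in\mathcal M$ and $P=p_\infty(z)$ we may therefore define
$$Q(z):=W(q(t,z),P)-tP,$$
using any $t$ with $\Phi^tz\in\mathcal O$. One value of $t$ serves for a whole neighbourhood of $z$. There $(p_\infty,Q)$ is the composition of $\Phi^t$, of $(p_\infty,W)$ and of $\Psi^{-t}$. By (3.9) it is a $C^{m-1}$ map preserving $\Omega$, and hence a local diffeomorphism.

*Step 3: injectivity and (3.6).* Let $z,z'$ have the same asymptotic velocity $P$, and put $\Delta(t):=q(t,z)-q(t,z')$. By (3.3), the supremum of $\|\partial_aW-I_n\|$ over $\Gamma_\tau(P)$ tends to $0$ as $\tau\to+\infty$. Both motions eventually stay in each of these convex sets. Hence, for large $t$,
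$$Q(z)-Q(z')=W(q(t,z),P)-W(q(t,z'),P)=\bigl(I_n+o(1)\bigr)\Delta(t).$$
This proves (3.6). If $Q(z)=Q(z')$, then $\Delta(t)=0$ for all large $t$, and so $z=z'$.

*Step 4: surjectivity.* Let $(P,Q_0)\in\mathcal D^\circ\times\mathbb R^n$. By Step 1 there is a $z$ with $p_\infty(z)=P$. For large $t$, the closed ball of centre $q(t,z)$ and radius $R:=2|Q_0-Q(z)|$ lies in $\Gamma(P)$. On this ball the map
$$a\mapsto a-W(a,P)+Q_0+tP$$
has Lipschitz constant at most $1/3$, and it moves the centre by $R/2$. So it maps the ball into itself and has a fixed point $a$. The point $\Phi^{-t}(\xi(a,P),a)$ has coordinates $(P,Q_0)$.

*Step 5: short range.* Under v), Proposition 3.3 shows that $\mathcal A$ is the local $C^m$ limit of the canonical maps $\Psi^{-t}\circ\Phi^t$. So it is $C^m$ and preserves $\Omega$. The same proposition gives $a_\infty=\lim(q(t)-tp_\infty)$. By (3.6), $a_\infty-Q$ is then constant on each fibre of $p_\infty$. Hence $\mathcal A$, like $(p_\infty,Q)$, is a bijection onto $\mathcal D^\circ\times\mathbb R^n$. $\diamondsuit$

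**Remark.** Under i) to iv), time reversal gives analogous coordinates for $t\to-\infty$. The change between the two coordinate systems is a canonical *scattering map* of $(-\mathcal D^\circ)\times\mathbb R^n$ onto $\mathcal D^\circ\times\mathbb R^n$. In the long range case, (3.6) determines $Q$ only up to a function of $P$.

**Theorem 3.5 (Persistence)** *Let $\mathcal V$ satisfy i) and ii). Let $f$ be a $C^{m+1}$ function with compact support in $U$ such that*
$$\nabla f\cdot\nu<F\cdot\nu\qquad\text{on }\operatorname{supp}f.$$
*Then Theorem 2.3 holds for $\mathcal V+f$. If $\mathcal V$ also satisfies iii) and iv), or iii) and v), then the corresponding global conclusions of Theorem 3.4 hold for $\mathcal V+f$, with the original cone $\mathcal D$.*

**Proof.** By (2.2) and compactness, the new force $\tilde F$ is nowhere zero and satisfies $\tilde F\cdot\nu\ge c|\tilde F|$ for some $c>0$. So its cone contains no line, and $\nu$ is interior to the dual of that cone. On each line parallel to $\nu$, the function $\mathcal V+f$ decreases to $0$, so its infimum is $0$. Closedness of the sublevel sets and ii) are inherited, since $f$ is bounded and $\tilde F=F$ off a compact set. Thus Hypotheses 2.1 hold for $\mathcal V+f$.

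By Proposition 2.2 every perturbed motion leaves $\operatorname{supp}f$ for good, and from then on it is an unperturbed motion. Under iii) its asymptotic velocity therefore lies in $\mathcal D^\circ$. Proposition 3.3 and Steps 1 to 5 use only completeness of the flow, existence of $p_\infty$, (2.3), and iv) or v). All of these hold for $\mathcal V+f$ with the original $\mathcal D$. $\diamondsuit$

## 4. Examples

We first check that the earlier classes are covered.

**Proposition 4.1** *Hypotheses 2.1 of [7] imply i) to v), once $\inf\mathcal V$ is normalized to $0$.*

**Proof.** Items ii) and iii) of [7] say that $\mathcal V$ is confining and that, for $v\in\mathcal C\setminus\{0\}$ and $q''\in q'+\mathcal D$, the product $F\cdot v$ has a positive lower bound on $\{q\in q'+\mathcal D:\ q\cdot v\le q''\cdot v\}$. Hence $\mathcal C$ contains no line, and
$$\inf\{F(q)\cdot v:\ \mathcal V(q)\le E,\ q\cdot v\le c\}>0\qquad\text{for all }E,c .$$
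Taking $v=\nu\in\mathcal C\cap\mathcal D^\circ$ (Lemma 6.1) gives ii). Taking for $v=w$ a unit vector of $\mathcal C$ with $w\cdot u=\rho(u)\le0$ gives iii), with $h=0$.

The remaining items of [7] bound $\|\mathsf D^{i+1}\mathcal V\|$ on a set $q_i+\mathcal D$ by $g_i(\rho(q-q_i))$, where $g_i$ is weakly decreasing and $\int^{+\infty}x^{i+1}g_i\,dx<+\infty$. For $u\in K$ and large $x$ we have $\rho(xu-q_i)\ge\gamma x$ with $\gamma>0$, whence v). $\diamondsuit$

**Proposition 4.2** *Let $\mathcal V(q)=\sum_{\alpha=1}^Nf_\alpha(q\cdot v_\alpha)$, where the nonzero vectors $v_\alpha$ generate a cone without lines. Let each $f_\alpha$ be $C^{m+1}$ on $\mathbb R$ or on $]0,+\infty[$, with $f'_\alpha<0$, $\inf f_\alpha=0$ and $\sup f_\alpha=+\infty$. Then Theorem 2.3 applies. Moreover, iii) holds in each of the following cases, which include those of [6] and [8]:*

*1) $v_\alpha\cdot v_\beta\ge0$ for all $\alpha,\beta$;*

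*2) each $f_\alpha$ is convex and integrable near $+\infty$;*

*3) $f_\alpha=c_\alpha f$ with $c_\alpha>0$, and $x|f'(x)|$ is weakly decreasing for $x\ge x_0>0$.*

**Proof.** The forces are positive combinations of the $v_\alpha$, and so they never vanish. On a sublevel set each $q\cdot v_\alpha$ is bounded below. Hence $\mathcal D=\{u:\ u\cdot v_\alpha\ge0\ \forall\alpha\}$ and $\mathcal V$ is confining. Corollary 2.4 gives ii).

If $u\notin\mathcal D$, then $G$ is empty for small $\delta$, by (2.6). Let $u\in\partial\mathcal D$ and $I:=\{\alpha:\ u\cdot v_\alpha=0\}$. Lemma 6.1 gives a unit vector $w=\sum_{\alpha\in I}\lambda_\alpha v_\alpha$ with $\lambda_\alpha\ge0$ and $w\cdot v_\alpha>0$ for all $\alpha\in I$.

Pick $\alpha$ with $\lambda_\alpha>0$. On $G\cap\{q\cdot w\le c\}$ the quantity $q\cdot v_\alpha$ stays in a compact subset of the domain of $f_\alpha$. Since $|F|\ge F\cdot\nu\ge|f'_\alpha(q\cdot v_\alpha)|\,v_\alpha\cdot\nu$, (3.2) follows.

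In the sum $F\cdot w=\sum_\beta|f_\beta'(q\cdot v_\beta)|\,v_\beta\cdot w$, only the terms with $\beta\notin I$ can be negative. For these, $q\cdot v_\beta\ge\gamma|q|$ on $G$, with $\gamma>0$ independent of the small $\delta$. In case 1) no term is negative. In case 2) take $h(x):=\sum_\beta|v_\beta|\,|f'_\beta(\gamma x)|$.

In case 3) fix $\alpha\in I$, so that $q\cdot v_\alpha\le\delta|v_\alpha||q|$ on $G$, and let $\beta\notin I$. If $q\cdot v_\alpha\ge x_0$, monotonicity gives
$$|f'(q\cdot v_\beta)|\le(\delta|v_\alpha|/\gamma)\,|f'(q\cdot v_\alpha)| .$$
Otherwise $|f'(q\cdot v_\alpha)|$ has a positive lower bound depending only on $E$, while $|f'(q\cdot v_\beta)|=O(\delta)$. In both cases the term $\alpha$ dominates for small $\delta$, and (3.1) holds with $h=0$. $\diamondsuit$

Consider for instance particles on the line with arbitrary masses and analytic pair potentials $f_{ij}$ as in the first part of the proposition. After the masses are scaled out, the system has a global *analytic* normal form, with no relation required among the $f_{ij}$.

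For $f(x)=x^{-r}$ and $f(x)=(\ln(1+x))^{-r}$, with any $r>0$, case 3) applies. Hypothesis iv) holds too, because in both cases $f^{(i+1)}(x)=O\bigl(x^{-i-1}(\ln x)^{-1-r}\bigr)$. So Theorem 3.4 supplies, with $P=p_\infty$, the long range reductions that are missing in [8].

We now leave the finite sums.

**Proposition 4.3** *Let $\mathcal V$ be convex, satisfy i), and be such that*
$$\inf\{\mathcal V(q):\ \rho(q)\le c\}>0\qquad\forall c\in\mathbb R.\tag{4.1}$$
*Suppose either that $\int^{+\infty}\mathcal V(xu_0)\,dx<+\infty$ for some unit vector $u_0\in\mathcal D^\circ$, or that $U=\mathcal D^\circ$ and $\mathcal V$ is positively homogeneous of negative degree. Then ii) and iii) hold.*

**Proof.** By (4.1) the infimum of $\mathcal V$ is not attained. So $F$ never vanishes, and ii) follows from Corollary 2.4. By (2.6) we need to check iii) only for $u\in\partial\mathcal D$.

Apply Lemma 6.1 to the nonzero cone $\mathcal N:=\mathcal C\cap u^\perp$, obtaining a unit vector $w\in\mathcal N$. The unit vectors $v\in\mathcal C$ with $v\cdot w\le0$ form a compact set disjoint from $\mathcal N$. On that set, therefore, $v\cdot u\ge3\varepsilon$ for some $\varepsilon>0$.

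In the homogeneous case let $u_0$ be any unit vector of $\mathcal D^\circ$. Take $\delta\le\varepsilon$ so small that $\varepsilon xu_0\in U$ for $x\ge1/\delta$. If $q\in G$ and $F(q)\cdot w<0$, then $F(q)\cdot q\ge2\varepsilon|q||F(q)|$, and convexity gives
$$\mathcal V(\varepsilon|q|u_0)\ge\mathcal V(q)+F(q)\cdot\bigl(q-\varepsilon|q|u_0\bigr)\ge\mathcal V(q)+\varepsilon|q|\,|F(q)| .\tag{4.2}$$
In the integrable case this yields (3.1) with $h(x):=\mathcal V(\varepsilon xu_0)/(\varepsilon x)$. In the homogeneous case it yields $\mathcal V(q/|q|)\le\mathcal V(\varepsilon u_0)$. That is impossible for small $\delta$, because $\mathcal V\to+\infty$ at $u$. So (3.1) holds with $h=0$.

Finally, if $q\cdot w\le c$ then $\rho(q)\le c$, and (4.1) gives $\mathcal V(q)\ge2\eta$ for some $\eta>0$ independent of $q$. Fix $q_1$ with $\mathcal V(q_1)\le\eta$. By convexity $\eta\le|F(q)|\,|q-q_1|$, which implies (3.2). $\diamondsuit$

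**Corollary 4.4** *Let $\mathcal C\ne\{0\}$ be any closed convex cone without lines, and define $\rho$ by (2.1). The analytic potential*
$$\mathcal V(q):=\int_{\mathbb R^n}e^{-\rho(q-y)}\,e^{-|y|^2}\,dy$$
*has $\mathcal C$ as its cone of forces. Its asymptotic map is a canonical $C^\infty$ diffeomorphism of $\mathbb R^n\times\mathbb R^n$ onto $\mathcal D^\circ\times\mathbb R^n$.*

**Proof.** The function $e^{-\rho}$ is convex, and hence so is $\mathcal V$. We have $|\rho(q-y)-\rho(q)|\le|y|$. Letting the derivatives fall on the Gaussian, we get $\mathcal V\ge c\,e^{-\rho}$ and $\|\mathsf D^i\mathcal V\|\le c_i\,e^{-\rho}$ for all $i\ge0$. The potential is weakly decreasing in the directions of $\mathcal D$ and unbounded in every other direction. By duality, its forces generate $\mathcal C$. Proposition 4.3 and v) now apply. $\diamondsuit$

**Corollary 4.5** *For any $k,r>0$, consider*
$$\mathcal V(x,z):=\bigl(k^2z-|x|^2/z\bigr)^{-r}\qquad\text{on }\ \mathcal D^\circ=\{(x,z)\in\mathbb R^{n-1}\times\mathbb R:\ kz>|x|\}.$$
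*Then i) to iv) hold with $m=\infty$, and v) holds if $r>1$.*

**Proof.** The function in brackets is concave, homogeneous of degree one, and comparable to the distance from the boundary. So $\mathcal V$ is convex, has closed sublevel sets, and is weakly decreasing in the directions of the circular cone. Half-lines in any other direction leave the domain, so this cone is indeed $\mathcal D$, and (4.1) holds. Apply Proposition 4.3, and note that by homogeneity $h_i(\lambda)$ is a constant multiple of $\lambda^{-r-i-1}$. $\diamondsuit$

The last example shows that (3.1) cannot be omitted, and that Theorem 2.3 reaches systems with no global asymptotic map.

**Proposition 4.6** *For every angle strictly between $\pi/2$ and $\pi$ there is a confining $C^\infty$ cone potential on $\mathbb R^2$, without equilibria and with a cone of that width, such that:*

*1) on $\mathcal D$ we have $|F|\ge c\,e^{-\rho}$, and all derivatives of $\mathcal V$ are $O(e^{-\rho/64})$;*

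*2) some motion has $p_\infty\in\partial\mathcal D$ and no asymptotic phase.*

**Proof.** Take unit vectors with $v_1\cdot v_2=-\kappa$, $0<\kappa<1$, and put $s:=q\cdot v_1$, $y:=q\cdot v_2$, $\sigma:=e^{s/64}$. Let $\mu$ be a smooth convex function with $\mu(x)=1$ for $x\le0$ and $\mu(x)=x$ for $x\ge2$. Define
$$\mathcal V:=e^{-s}+e^{-y}+\frac1{\sigma\,\mu(y/\sigma)} .$$
Since $\mu'\ge0$ and $\mu-x\mu'\ge0$, the last term is weakly decreasing in $s$ and in $y$. So $F=b_1v_1+b_2v_2$ with $b_1\ge e^{-s}$ and $b_2\ge e^{-y}$. It follows that $\mathcal D=\{s\ge0,\ y\ge0\}$, that $\mathcal V$ is confining and has no equilibria, and that $|F|\ge c\,e^{-\rho}$ on $\mathcal D$, where $\rho=\min\{s,y\}$.

Each derivative of the last term of $\mathcal V$ in $(s,y)$ has the form $\sigma^{-j}\chi(y/\sigma)$ with $j\ge1$. Here $\chi(x)$ is smooth, constant for $x\le0$, and a polynomial in $1/x$ for $x\ge2$, hence bounded. This proves 1).

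Where $y>2\sigma$ we have $\mathcal V=e^{-s}+e^{-y}+1/y$, and the equations of motion are
$$\ddot s=b_1-\kappa b_2,\qquad \ddot y=b_2-\kappa b_1,\qquad b_1=e^{-s},\quad b_2=y^{-2}+e^{-y}.\tag{4.3}$$
Put $\ell:=\sqrt\kappa/2$ and $T:=16/\ell^3$. Let $\mathcal X$ be the convex set of continuous pairs $(s,y)$ on $[T,+\infty[$ with
$$3\ln t\le s(t)\le32\ln t,\qquad \ell t/2\le y(t)\le\ell t .$$
On $\mathcal X$ we have $y>2\sqrt t\ge2\sigma$, $b_1\le t^{-3}$ and $y^{-2}\le b_2\le2y^{-2}$. Hence
$$3t^{-2}\le\kappa b_2-b_1\le32\,t^{-2},\qquad 0\le b_2-\kappa b_1\le8\,\ell^{-2}t^{-2}.$$
Define
$$\tilde s(t):=3\ln T+\int_T^t\!d\theta\int_\theta^{+\infty}(\kappa b_2-b_1),\qquad \tilde y(t):=\ell t-\int_T^t\!d\theta\int_\theta^{+\infty}(b_2-\kappa b_1).$$
The derivative of $\tilde s$ lies in $[3/t,32/t]$, and that of $\tilde y$ in $[\ell/2,\ell]$. So $(s,y)\mapsto(\tilde s,\tilde y)$ maps $\mathcal X$ into itself.

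For locally uniform convergence, $\mathcal X$ is closed, the map is continuous by dominated convergence, and its image is relatively compact by Ascoli's theorem. The Schauder–Tychonoff theorem gives a fixed point, which solves (4.3). Along it $\dot s\to0$ and $\dot y\to\ell$, so $p_\infty\in\partial\mathcal D$. Moreover $s-t\dot s\ge3\ln t-32$, so $a_\infty$ does not exist. $\diamondsuit$

The same motion occurs for the convex potential $e^{-s}+e^{-y}+1/y$ on $\{y>0\}$, a variant of the example in [8], Section 5. Thus integrability cannot be dropped from the first case of Proposition 4.3. By Corollary 2.4, both systems nevertheless have a global normal form, and for the second one it is analytic.

## 5. Appendix I

We call a $C^1$ diffeomorphism *canonical* if it preserves $\Omega:=\sum_jdp_j\wedge dq_j$. This is the matrix condition (4.2) of [7]. Such a map carries the system of any Hamiltonian into the system of the transformed Hamiltonian. We have used the following standard facts (see [1]).

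A $C^1$ map preserving $\Omega$ is a local diffeomorphism, and preservation of $\Omega$ passes to local $C^1$ limits. The flow of a $C^2$ Hamiltonian preserves $\Omega$. If $(p,q)\mapsto(P,Q)$ preserves $\Omega$, then the $P_j$ are in involution, that is,
$$(\partial_pP)(\partial_qP)^T=(\partial_qP)(\partial_pP)^T.\tag{5.1}$$
Finally, for a smooth diffeomorphism $\psi$ between open subsets of $\mathbb R^n$, the lift
$$(P,Q)\mapsto\bigl(\psi(P),\ (\mathsf D\psi(P)^T)^{-1}Q\bigr)\tag{5.2}$$
is canonical, because it preserves $Q\cdot dP$.

## 6. Appendix II

For completeness we prove two elementary facts on cones. The construction in the second is the mean value parametrization of an exponential family [2].

**Lemma 6.1** *Let $\mathcal N\neq\{0\}$ be a closed convex cone without lines. Its relative interior contains a unit vector $w$ with $w\cdot v>0$ for all $v\in\mathcal N\setminus\{0\}$.*

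**Proof.** The convex hull of the unit vectors of $\mathcal N$ is compact. It does not contain $0$, because $\mathcal N$ contains no line. Its point $w_0$ of least norm satisfies $w_0\cdot v\ge|w_0|^2>0$ for all unit vectors $v\in\mathcal N$. Move $w_0$ slightly into the relative interior and normalize. $\diamondsuit$

**Lemma 6.2** *Let $\Pi$ be an open half-space with $0$ on its boundary, and let $\Gamma\ne\mathbb R^n$ be a nonempty open convex cone. There is an analytic diffeomorphism $\psi\colon\Pi\to\Gamma$ with $|\psi(P)|=|P|$.*

**Proof.** Up to orthogonal maps, $\Gamma\subset\Pi=\{P_n>0\}$, and we may assume $n\ge2$. Let $S:=\{y\in\mathbb R^{n-1}:\ (y,1)\in\Gamma\}$ and
$$\Lambda(\eta):=\ln\int_S e^{\eta\cdot y-|y|^2}\,dy,\qquad\eta\in\mathbb R^{n-1}.$$
This function is analytic. Its gradient and Hessian are the mean and the covariance of a probability density on the open convex set $S$. So the gradient lies in $S$ and the Hessian is positive definite.

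For $y_0\in S$, the function $\Lambda(\eta)-\eta\cdot y_0$ tends to $+\infty$ as $|\eta|\to\infty$, because $S$ contains a ball around $y_0$. It therefore has exactly one critical point. Thus $\nabla\Lambda$ is an analytic diffeomorphism of $\mathbb R^{n-1}$ onto $S$. For $P=(P',P_n)\in\Pi$, let $\psi(P)$ be the vector of length $|P|$ in the direction of $(\nabla\Lambda(P'/P_n),1)$. $\diamondsuit$
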